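\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of long time existence for a modified Boussinesq--Peregrine equation over large topography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of M\'esognon-Gireau on a modified Boussinesq--Peregrine equation in shallow water. The equation is locally well posed in dimensions $1$ and $2$, uniformly in the shallowness parameter. In dimension $1$, waves of amplitude $\eps$ exist for a time of order $1/\eps$, even over a bottom of large amplitude. Both statements are deduced from estimates for one linear system. The original long time estimate omits a term that carries no factor $\eps$. We remove this term by putting a frequency-dependent weight on the energy flux.
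\end{abstract}

\section{Introduction}

\subsection{The equation}

Consider a layer of water over $\R^d$, $d=1,2$, with surface elevation $\zeta$, depth-averaged horizontal velocity $V$ and bottom profile $b$. The parameters $\eps,\mu,\gamma\in(0,1]$ and $\beta\in[0,1]$ measure nonlinearity, shallowness, transversality and topography. The depth at rest is $h_b=1-\beta b$, and the total depth is $h=h_b+\eps\zeta$. We write $\nabla=(\dx,\gamma\partial_y)$ and $\nabla^\perp=(-\gamma\partial_y,\dx)$ if $d=2$, and $\nabla=\dx$, $\nabla^\perp=0$ if $d=1$.

The Boussinesq--Peregrine model \cite{Per,Lan} describes the regime where $\mu$ is small and $\eps=O(\mu)$. M\'esognon-Gireau \cite{MG} introduced the following variant, which has the same formal accuracy:
\begin{equation}\label{BP}
\begin{cases}
\dt\zeta+\nabla\cdot(hV)=0,\\
B\dt V+\eps h_bV\cdot\nabla V+A\nabla\zeta=0.
\end{cases}
\end{equation}
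We have multiplied the second equation by $h_b$, so that the operators are symmetric:
\begin{align*}
Av&=h_bv-\mu h_b\nabla\big(h_b^{-1}\nabla\cdot(h_bv)\big),\qquad
Bv=Av+\mu h_b\mathcal T_bv-\mu\nabla^\perp\nabla^\perp\cdot v,\\
h_b\mathcal T_bv&=-\tfrac13\nabla(h_b^3\nabla\cdot v)-\tfrac12\nabla(h_b^2\nabla h_b\cdot v)+\tfrac12h_b^2(\nabla\cdot v)\nabla h_b+h_b(\nabla h_b\cdot v)\nabla h_b .
\end{align*}

\subsection{Long time existence over a variable bottom}

Since the nonlinear terms have size $\eps$, one expects a lifespan of order $1/\eps$. For Boussinesq systems over a flat bottom, see Saut and Xu \cite{SX}. When $\beta$ is not small, space derivatives falling on $h_b$ produce terms of size one. For the shallow water equations, Bresch and M\'etivier \cite{BM} avoided them by estimating time derivatives first and then reading the space derivatives from the equation. This method was applied to \eqref{BP} in \cite{MG}, to water waves with surface tension in \cite{MG2}, and to another Boussinesq system by Li, Saut and Xu \cite{LSX}. For the unmodified Boussinesq--Peregrine system see \cite{DI,MT}, and for recent work on gravity water waves see \cite{FM}. We know of no treatment of \eqref{BP} other than \cite{MG}. Our references to that paper are to its arXiv version of December 2015.

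\subsection{Main result}

The energy space of \cite{MG} is $X^N$, where
\[
|f|_{X^k}^2=|f|_{H^k}^2+\mu|\nabla f|_{H^k}^2 .
\]

\begin{theorem}\label{main}
Let $N>d/2+2$ be an integer. Let $b$ and $U_0=(\zeta_0,V_0)$ satisfy
\[
|b|_{H^{N+1}}+|U_0|_{X^N}\le M,\qquad \min(h_b,\,h_b+\eps\zeta_0)\ge h_{\min}>0 .
\]
There are $T,C,\mu_{\max}>0$, depending only on $N,M,h_{\min}$, with the following properties.
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item For $d=1,2$ and all $\eps,\mu\in(0,1]$, system \eqref{BP} has a unique solution $U=(\zeta,V)\in C([0,T];X^N)$ with $U(0)=U_0$. It depends continuously on $U_0$.
\item For $d=1$, $\mu\le\mu_{\max}$ and all $\eps\in(0,1]$, this solution extends uniquely to $[0,T/\eps]$.
\end{enumerate}
In both cases $|U(t)|_{X^N}\le C$ on the whole interval.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.2]{MG}, with the regularity assumed in Theorems 3.4 and 3.7 there. Positivity of the initial depth is implicit in the formulation used there, and is automatic for small $\eps$. Those statements specify no range for $\mu$. We read them in the shallow water regime of that paper, which its Theorem 2.1 spells out as $\mu\le\mu_{\max}$, $\eps=O(\mu)$. Part (2) covers all of this regime and needs no relation between $\eps$ and $\mu$. Our proof does use the smallness of $\mu$: we make no long time claim for $\mu>\mu_{\max}$ and $\eps\to0$.
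\end{remark}

The proof in \cite{MG} uses a logarithmic change of unknown, a regularized nonlinear system, commutator estimates uniform in the regularization, and a compactness argument. We need none of these. For fixed $\mu$, system \eqref{BP} is symmetric hyperbolic up to an operator of order zero, so only a priori bounds are required. Space and time derivatives of $U$ solve the same linear system, and its energy identity gives (1). For (2) we use time derivatives, following \cite{BM,MG}.

One point needs an argument that is absent from \cite{MG}. Already for $\eps=0$ and $d=1$, the energy is not conserved:
\begin{equation}\label{defect}
\frac12\frac{d}{dt}\Big(|\zeta|_{X^0}^2+(BV,V)\Big)=\mu\int\frac{h_b'}{h_b}\,\dx\zeta\,\dt\zeta .
\end{equation}
The right-hand side can be as large as the energy. In \cite[Lemma 3.11]{MG} it arises from $\mu(\dx\dt q,h_b\dx\zeta)$, where $q=\zeta/h_b$ for $\eps=0$, and it is not accounted for there. It is harmless for (1), but not on a time interval of length $1/\eps$.

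To remove it, we take the Fourier transform in time and treat $x$ as the evolution variable, as in Kreiss's theory of symmetrizers \cite{Kre}. At each frequency, the integrand in \eqref{defect} turns out to be a multiple of the energy flux, up to source terms. An integrating factor in $x$ then cancels it. Weights play a similar role for equations of KdV type \cite{AW}. To find ours we use the Riccati reduction from the asymptotic theory of linear differential equations \cite{HW,Cop}.

The paper is organized as follows.
\begin{itemize}[label=--,itemsep=0pt]
\item Section \ref{sec:local} introduces the linear system and proves (1).
\item Section \ref{sec:long} proves (2).
\item The appendices contain the classical results we quote and the elliptic estimates for $A$ and $B$.
\end{itemize}
No result of \cite{MG} is used.

\subsection{Notations}

We set $\delta=\sqrt\mu$ and $\jap\omega=(1+|\omega|^2)^{1/2}$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $N,M,h_{\min}$, while $C(K)$ may also depend, increasingly, on $K$. The product and norm of $L^2(\R^d)$ are $(\cdot,\cdot)$ and $|\cdot|_2$. As in \cite{DI}, we use the dual $Y^0$ of $X^0$, and we set $|f|^2_{Y^k}=\sum_{|\alpha|\le k}|\partial^\alpha f|^2_{Y^0}$. Thus $|f|_{Y^k}+\delta|\nabla f|_{Y^k}\lesssim|f|_{H^k}$. For fixed $\mu$ and $\gamma$, $X^k=H^{k+1}$ and $Y^k=H^{k-1}$.

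\section{Local existence}\label{sec:local}

The following elliptic estimates are proved in Appendix \ref{app:op}.

\begin{lemma}\label{ell}
For $0\le k\le N$, the operators $A,B:X^k\to Y^k$ and $B^{-1}:Y^k\to X^k$ have norm $O(1)$. If $d=1$, so does $A^{-1}:Y^k\to X^k$. For $1\le|\alpha|\le N$,
\[
|[\partial^\alpha,A]v|_{Y^0}+|[\partial^\alpha,B]v|_{Y^0}\lesssim|v|_{X^{|\alpha|-1}} .
\]
\end{lemma}

For fixed parameters, the case $k=1$ and duality show that $A:L^2\to H^{-2}$ and $B^{-1}:H^{-2}\to L^2$ are bounded.

\begin{lemma}\label{fixed}
For fixed parameters, \eqref{BP} has a unique maximal solution in $C_tH^{N+1}\cap C^1_tH^N$ with $h>0$. It depends continuously on $U_0$, and it can be continued as long as $|U|_{X^N}$ and $1/h$ stay bounded.
\end{lemma}

\begin{proof}
Let $a=1+h_b^2/3$. In $A\nabla\zeta-B(a^{-1}\nabla\zeta)$ the third derivatives of $\zeta$ cancel. What remains is a sum of terms $c\,\partial^\alpha(c'\partial^{\alpha'}\zeta)$ with $|\alpha|,|\alpha'|\le1$ and $c,c'\in\R+H^N\subset W^{2,\infty}$. These map $H^{N+1}$ to $H^{N-1}$ and $L^2$ to $H^{-2}$. Hence $\mathcal K=B^{-1}A\nabla-a^{-1}\nabla$ is bounded on $H^{N+1}$ and on $L^2$.

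In terms of $\zeta$ and $m=hV$, system \eqref{BP} reads
\[
\dt\zeta+\nabla\cdot m=0,\qquad
\dt m+\eps V\,\nabla\cdot m+\frac ha\nabla\zeta=-h\mathcal K\zeta-\eps hB^{-1}(h_bV\cdot\nabla V).
\]
The positive quadratic form $(\dot\zeta,\dot m)\mapsto\frac ha\dot\zeta^2+|\dot m-\eps V\dot\zeta|^2$ symmetrizes the left-hand side. The right-hand side is Lipschitz in $H^{N+1}$ and in $L^2$ on sets where $|U|_{H^{N+1}}$ and $1/h$ are bounded. Apply Proposition \ref{kato} with $s=N+1$.
\end{proof}

\subsection{The linear system}

Given this solution on an interval $[0,t_*]$, let $\theta=h_b/h$ and consider
\begin{equation}\label{lin}
\begin{cases}
\theta(\dt+\eps V\cdot\nabla)z+\nabla\cdot(h_bv)=f,\\
B\dt v+\eps h_bV\cdot\nabla v+A\nabla z=g .
\end{cases}
\end{equation}
We always take $Z=(z,v)\in C_tH^1\cap C^1_tL^2$ and $F=(f,g)\in C_t(X^0\times Y^0)$, and we write $|F|=|f|_{X^0}+|g|_{Y^0}$. By Friedrichs' lemma, mollifying $Z$ in space changes $F$ by a quantity that tends to zero in this norm, uniformly in time. In proving estimates for \eqref{lin} we may therefore assume $Z\in C^1_tH^\infty$. The coefficients are measured by a number $\eta>0$ such that
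\begin{equation}\label{coef}
\theta\asymp1,\qquad |(\theta-1,\eps V)|_{W^{1,\infty}([0,t_*]\times\R^d)}\le\eta .
\end{equation}

\begin{lemma}\label{energy}
Under \eqref{coef}, the energy $E=\frac12\int\theta(z^2+\mu|\nabla z|^2)+\frac12(Bv,v)\asymp|Z|_{X^0}^2$ satisfies
\[
\Big|\frac{dE}{dt}+\mathcal D\Big|\le C(\eta)\big(\eta|Z|_{X^0}+|F|\big)|Z|_{X^0},
\qquad
\mathcal D=\mu\int\frac{\nabla h_b\cdot\nabla z}{h_b}\,\nabla\cdot(h_bv)=O(E).
\]
\end{lemma}

\begin{proof}
Take the $X^0$ product of the first equation with $z$, and pair the second with $v$. Since $A\nabla z=h_b\nabla(z-\mu\nabla\cdot\nabla z-\mu h_b^{-1}\nabla h_b\cdot\nabla z)$, the cross terms add up to
\[
(\nabla\cdot(h_bv),z)_{X^0}+(A\nabla z,v)=\mathcal D.
\]
With $\partial_V=\dt+\eps V\cdot\nabla$, we have
\[
(\theta\partial_Vz,z)_{X^0}=\frac12\int\theta\,\partial_V(z^2+\mu|\nabla z|^2)+\mu\int\nabla z\cdot\big(\nabla\theta\,\partial_Vz+\theta[\nabla,\partial_V]z\big).
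\]
The last integral obeys the stated bound, because the first equation gives $\delta|\partial_Vz|_2\lesssim|Z|_{X^0}+|F|$. It remains to integrate by parts in the first integral and in $\eps(h_bV\cdot\nabla v,v)$.
\end{proof}

Now let $\partial^\alpha$ be a space derivative or a time derivative of order $1\le|\alpha|\le N$, and set
\[
z=\partial^\alpha\zeta,\qquad v=\partial^\alpha V+h^{-1}V\partial^\alpha h_b,\qquad
r_\alpha=\sum_{0<\alpha'<\alpha}\binom{\alpha}{\alpha'}\partial^{\alpha'}h\;\partial^{\alpha-\alpha'}V .
\]
The correction in $v$, in the spirit of Alinhac's good unknown \cite{Ali}, absorbs the highest derivative of $b$. For $\alpha=0$ set $Z=U$ and $r_0=-\eps\zeta V$. In all cases $\partial^\alpha(hV)=hv+\eps Vz+r_\alpha$. Hence $Z$ solves \eqref{lin} with
\begin{equation}\label{fg}
\begin{aligned}
f&=h\nabla\theta\cdot v-\theta(\eps z\nabla\cdot V+\nabla\cdot r_\alpha),\\
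g&=-\eps[\partial^\alpha,h_bV]\cdot\nabla V-[\partial^\alpha,B]\dt V-[\partial^\alpha,A]\nabla\zeta+(B\dt+\eps h_bV\cdot\nabla)(v-\partial^\alpha V).
\end{aligned}
\end{equation}

\subsection{Proof of Theorem \ref{main} (1)}

Suppose that $|U|_{X^N}\le K$ and $|h-h(0)|\le h_{\min}/2$ on $[0,t_*]$. Lemma \ref{ell} gives $|\dt U|_{X^{N-1}}\le C(K)$. So $|U|_{W^{2,\infty}}+|\dt U|_{W^{1,\infty}}\le C(K)$, and \eqref{coef} holds with $\eta=C(K)$.

Let $\partial^\alpha$ be a space derivative. The product rule \eqref{prod} gives $|r_\alpha|_{X^1}\le C(K)$. Since $|\partial^\alpha h_b|_{H^1}\lesssim1$ for $\alpha\ne0$, the correction $v-\partial^\alpha V$ is $O(1)$ in $X^0$ at $t=0$, and its time derivative is bounded by $C(K)$ in $X^0$. Together with Lemma \ref{ell}, this gives $|F|\le C(K)$ in \eqref{fg}. Thus $|dE/dt|\le C(K)$ by Lemma \ref{energy}. Summing over $\alpha$, we obtain
\[
|U(t)|_{X^N}\le C_0+C(K)t,\qquad |h(t)-h(0)|\le C(K)t,
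\]
with $C_0\ge M$ independent of $K$. Take $K=2C_0$, and $T$ such that $C(K)T<\min(C_0,h_{\min}/2)$. By continuity and Lemma \ref{fixed}, the solution exists and satisfies both assumed bounds on $[0,T]$.\qed

\section{Long time existence in dimension 1}\label{sec:long}

From now on $d=1$, and $\delta$ is small in terms of $N,M,h_{\min}$. We need the following improvement of Lemma \ref{energy}.

\begin{proposition}\label{long}
Assume \eqref{coef} with $\eta\le1$. If $Z$ solves \eqref{lin} with $|Z|_{X^0}\le K$ and $|F|\le\eta K$ on $[0,t_*]$, then
\[
|Z(t_*)|_{X^0}^2\lesssim|Z(0)|_{X^0}^2+(\delta+\eta+\eta t_*)K^2 .
\]
\end{proposition}

We first deduce the theorem from it.

\subsection{Proof of Theorem \ref{main} (2)}

Suppose that $|U|_{X^N}\le K$ on $[0,t_*]$, with $\eps K$ small, so that $h\ge h_{\min}/2$. Write \eqref{BP} as
\[
\dt U=LU-\eps\big(\dx(\zeta V),\,B^{-1}(h_bV\dx V)\big),\qquad LU=-\big(\dx(h_bV),\,B^{-1}A\dx\zeta\big).
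\]
By Lemma \ref{ell}, $B^{-1}A$ and its inverse are bounded on $X^j$. Hence
\[
|Z|_{X^{j+1}}\asymp|Z|_{X^0}+|LZ|_{X^j},\qquad 0\le j<N .
\]
For $U_k=\dt^kU$ and $k<N$, Leibniz' rule and \eqref{prod} give
\[
|U_{k+1}-LU_k|_{X^{N-k-1}}\lesssim\eps\max_{j\le k}|U_j|^2_{X^{N-j}} .
\]
Using these two relations for increasing $k$, and then for decreasing $k$, we get at each time
\begin{equation}\label{equiv}
\max_{k\le N}|U_k|_{X^{N-k}}\lesssim|U|_{X^N}\lesssim\sum_{k\le N}|U_k|_{X^0}+\eps K^2 .
\end{equation}
The equation also shows that $U_k\in C_tH^1\cap C_t^1L^2$ for $k\le N$.

Take $\partial^\alpha=\dt^k$ in \eqref{fg}. Then $Z=U_k$, and only the first term of $g$ survives. Moreover $\dx\theta$ and $r_\alpha$ carry a factor $\eps$. By \eqref{equiv} and \eqref{prod}, $|F|\lesssim\eps K^2$, and \eqref{coef} holds with $\eta\asymp\eps K$. Proposition \ref{long} and \eqref{equiv} now yield
\[
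|U(t_*)|_{X^N}^2\le C_1\big(M^2+(\delta+\eps K+\eps Kt_*)K^2\big),
\]
with $C_1\ge1$ independent of $K$. Take $K^2=4C_1M^2$. The right-hand side is less than $K^2$ if $\delta$, $\eps K$ and $\eps Kt_*$ are at most $1/(8C_1)$. By continuity and Lemma \ref{fixed}, this proves (2) for $\eps\le\eps_0(N,M,h_{\min})$. For $\eps>\eps_0$, use (1) and replace $T$ by $\eps_0T$.\qed

\begin{remark}
The rest of this section serves only to handle $\mathcal D$, the term omitted in \cite{MG}. Without it, Proposition \ref{long} would follow by integrating Lemma \ref{energy} in time.
\end{remark}

\subsection{A weight for the energy flux}

Set $D=\delta\dx$, $\tau=\delta\dt$, $\sigma=h_b'/h_b$ and $n=h_bv$. A direct computation gives
\[
h_b^{-1}Bv=c_0n-D(c_1Dn),\qquad c_0=\frac1{h_b}+\frac{(Dh_b)^2}{3h_b}-\frac{D^2h_b}6,\qquad c_1=\frac1{h_b}+\frac{h_b}3 .
\]
As $\delta$ is small, $c_0\asymp c_1\asymp1$. Once all terms containing $\eps$ are moved to the right, \eqref{lin} takes the form
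\begin{equation}\label{ode}
\tau z+Dn=\delta f_1,\qquad c_0\tau n+Dp=\delta f_2,\qquad p:=z-D^2z-\delta\sigma Dz-c_1\tau Dn-\delta f_3 .
\end{equation}
Here $f_1$ and $h_b(f_2+Df_3)$ are the new right-hand sides. We write $\ff=(f_1,f_2,f_3)$.

\begin{lemma}\label{weight}
On a strip $|\im\omega|<\omega_0$, with $\omega_0\gtrsim1$, there are a function $w(x,\omega)$ and operators $R(\omega)$ on $L^2(\R)^3$, holomorphic in $\omega$, such that
\[
|w-h_b|\lesssim\jap\omega^{-2},\qquad|\dx w|+\|R(\omega)\|\lesssim1,
\]
and the following holds for real $\omega$. The weight $w$ is real, $w\asymp1$, and every solution $(z,n)\in H^3$ of \eqref{ode} with $\tau=i\omega$ and $\ff\in L^2$ satisfies $|p|_2\lesssim|(z,n)|_2+\delta|\ff|_2$ and
\begin{equation}\label{identity}
\int w\,\Sigma\,dx=\delta\re\big(R(\omega)\ff,(z,Dz,n)\big),\qquad
\Sigma:=\re\big(\bar f_1z+D\bar f_1Dz+\bar f_2n-\bar f_3Dn\big).
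\end{equation}
\end{lemma}

\begin{proof}
In this proof $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are norms in the variable $y=x/\delta$, for which $D=\partial_y$. Since $b\in H^4$,
\begin{equation}\label{small}
\|D^jh_b\|_2\lesssim\sqrt\delta\quad(1\le j\le4),\qquad\|D^jh_b\|_\infty\lesssim\delta\quad(1\le j\le3).
\end{equation}

\textbf{Step 1: oscillating and evanescent modes.} For real $\omega$, define $\kappa,\nu>0$ and $\xi$ by
\begin{equation}\label{kappa}
\kappa^2(\kappa^2-1)=\omega^2(c_0-c_1\kappa^2),\qquad\nu=\sqrt{c_0}/\kappa,\qquad\xi=\omega\nu .
\end{equation}
Over a flat bottom, the modes of \eqref{ode} are $e^{\pm i\xi y}$ and $e^{\pm\kappa y}$. The root $\kappa^2$ lies between $1$ and $c_0/c_1$. It is simple, including at $\omega=\infty$ after division by $\omega^2$. So $\kappa$ and $\nu$ are holomorphic functions of $(c_0,c_1,\omega)$ near each real point, $\omega=\infty$ included. By compactness, on a thin strip $\kappa^{\pm1}$, $\nu^{\pm1}$ and their derivatives in $(c_0,c_1)$ are bounded, and
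\begin{equation}\label{gap}
\re\kappa-|\im\xi|\gtrsim1,\qquad|\kappa^2+\xi^2|\asymp\jap\omega^2,\qquad|\omega(1-c_1\nu^{-2})|\lesssim1 .
\end{equation}

Put $\lambda=D(\nu^{-2})-\delta\sigma\nu^{-2}$ and
\[
\psi=p-\kappa^2z,\qquad\varphi=i\omega n+\nu^{-2}Dz-\lambda z .
\]
By \eqref{kappa}, system \eqref{ode} becomes
\begin{align*}
Dn&=-i\omega z+\delta f_1,&D\psi&=-c_0\varphi-\big(c_0\lambda+D(\kappa^2)\big)z+\delta f_2,\\
Dz&=\nu^2(-i\omega n+\lambda z+\varphi),&D\varphi&=-\nu^{-2}\psi-(D\lambda)z+i\omega(1-c_1\nu^{-2})\delta f_1-\nu^{-2}\delta f_3 .
\end{align*}
For the column vectors $\Phi=(z,i\nu n)$ and $\Psi=(\psi-\kappa\nu^2\varphi,\ \psi+\kappa\nu^2\varphi)$, this reads
\[
D\Phi=(\xi\Omega+P_1)\Phi+Q\Psi+O(\delta\ff),\qquad
D\Psi=(\kappa\Lambda+P_2)\Psi+P_3\Phi+O(\delta\ff).
\]
Here $\Omega=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, $\Lambda=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, and $O(\delta\ff)$ denotes a bounded holomorphic matrix applied to $\delta\ff$. The matrices $Q,P_j$ are holomorphic in $\omega$ and real for real $\omega$. Every term in $P_j$ contains a derivative of $h_b$, and $D^4h_b$ occurs only in $P_3$, linearly. So \eqref{small} gives
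\[
\|Q\|_\infty\lesssim1,\qquad\|P_1\|_\infty+\|P_2\|_\infty+\|P_3\|_2\lesssim\sqrt\delta .
\]

\textbf{Step 2: elimination of the evanescent modes.} We solve the matrix equation
\[
D\Pi-\kappa\Lambda\Pi+\xi\Pi\Omega=P_3+P_2\Pi-\Pi P_1-\Pi Q\Pi .
\]
To invert the left-hand side, integrate the first row from $+\infty$ and the second from $-\infty$. By \eqref{gap}, this inverse is dominated by convolution with $e^{-c|y|}$ for some $c\gtrsim1$, so it maps $L^2$ to $L^2\cap L^\infty$. For small $\delta$, the contraction principle gives a solution with $\|\Pi\|_2+\|\Pi\|_\infty\lesssim\sqrt\delta$. Like the iterates starting from $0$, it is holomorphic in $\omega$ and real for real $\omega$.

The difference $\Xi=\Psi-\Pi\Phi\in L^2$ then satisfies
\[
(D-\kappa\Lambda)\Xi=(P_2-\Pi Q)\Xi+O(\delta\ff).
\]
Invert $D-\kappa\Lambda$ in the same way and sum a Neumann series. This expresses $\Xi$ as the image of $\delta\ff$ under an operator on $L^2$ that is bounded and holomorphic in $\omega$. Substituting $\Psi=\Pi\Phi+\Xi$ in the definitions of $\psi$ and $\varphi$, we find
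\begin{equation}\label{reduced}
p=(\kappa^2+s_1)z+is_2n+\delta r_1,\qquad Dz=s_3z-i(\omega\nu^2+s_4)n+\delta r_2 .
\end{equation}
Here $r_1,r_2$ are images of $\ff$ under operators of the same kind. The coefficients $s_j$ are holomorphic in $\omega$, real for real $\omega$, and satisfy $\|s_j\|_2+\|s_j\|_\infty\lesssim\sqrt\delta$. The bound on $p$ follows.

\textbf{Step 3: the integrating factor.} For real $\omega$, the energy flux is $J=J_1+J_2$, where $J_1=\re(\bar np)$ and $J_2=\re(D\bar n\,Dz)$. From \eqref{ode},
\begin{align*}
DJ_1&=\delta\re(\bar f_1z+\bar f_2n-\bar f_3Dn)-\re(D\bar n\,D^2z)-\delta\sigma J_2,\\
DJ_2&=\delta\re(D\bar f_1Dz)+\re(D\bar n\,D^2z),
\end{align*}
so that $\dx J+\sigma J_2=\Sigma$. By \eqref{reduced}, $J_1$ and $J_2$ are proportional up to source terms:
\[
J_1=(\kappa^2+s_1)\re(\bar nz)+\delta\re(r_1\bar n),\qquad
J_2=(\xi^2+\omega s_4)\re(\bar nz)+\delta\re(i\omega r_2\bar z+f_1D\bar z).
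\]
Accordingly we define, on the whole strip,
\[
\rho=\frac{\kappa^2+s_1}{\kappa^2+\xi^2+s_1+\omega s_4}=O(\jap\omega^{-2}),\qquad
w=h_b\exp\Big(-\int_0^x\rho\,\sigma\,dx'\Big).
\]
Then $\dx w=(1-\rho)\sigma w$, and for real $\omega$
\[
\dx(wJ)-w\Sigma=w\sigma(J_1-\rho J)=\delta w\sigma\re\big((1-\rho)r_1\bar n-i\omega\rho\,r_2\bar z-\rho f_1D\bar z\big).
\]
Integration in $x$ gives \eqref{identity} with $R(\omega)\ff=w\sigma\,\big(i\omega\rho r_2,\ \rho f_1,\ (\rho-1)r_1\big)$.

All the stated bounds follow once we know that $\int_0^x\rho\sigma=O(\jap\omega^{-2})$. Let $\rho_0(h_b,\omega)$ be the value of $\kappa^2/(\kappa^2+\xi^2)$ when $c_0$ is replaced by $1/h_b$. By \eqref{small}, \eqref{gap} and the bounds on $s_j$, we have $\|\rho-\rho_0\|_2\lesssim\sqrt\delta\,\jap\omega^{-2}$. Therefore
\[
\int_0^x\rho\,\sigma\,dx'=\int_{h_b(0)}^{h_b(x)}\rho_0(s,\omega)\frac{ds}s+O\big(\|\rho-\rho_0\|_2\|Dh_b\|_2\big)=O(\jap\omega^{-2}).\qedhere
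\]
\end{proof}

\subsection{Proof of Proposition \ref{long}}

Lemma \ref{energy} and Gronwall's lemma give
\begin{equation}\label{short}
|Z(t)|_{X^0}^2\lesssim|Z(t')|^2_{X^0}+\eta K^2\qquad\text{for }|t-t'|\le2 .
\end{equation}
We may thus assume $t_*>2$. We shall apply \eqref{identity} to $Z$ cut off in time. Below, $\|\cdot\|$ is the norm of $L^2(\R_t\times\R_x)$, and $\langle\cdot,\cdot\rangle$ is the real part of its scalar product.

\medskip
\textbf{Step 1: the multiplier.} Let $W$ and $R$ be the Fourier multipliers in time with symbols $w(x,\omega)$ and $R(\omega)$, where $i\omega$ is the symbol of $\tau$. The operator $W$ is self-adjoint, and $W-h_b$ is the convolution in time with a kernel $\delta^{-1}G(x,t/\delta)$. Shifting the contour gives $|G(x,s)|\lesssim e^{-\omega_0|s|/2}$. Also $\int|s\,\partial_sG|\,ds\lesssim1$, because $\partial_\omega(\omega(w-h_b))$ is bounded in $H^1(d\omega)$ by Cauchy's estimates.

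For a function $a$, the commutator $[W,a]$ has kernel $\delta^{-1}G(x,\frac{t-t'}\delta)\,(a(t',x)-a(t,x))$. Young's inequality therefore gives
\begin{equation}\label{comm}
\|[W,a]q\|+\|\tau[W,a]q\|\lesssim\delta|\dt a|_\infty\|q\|,\qquad
|[W,a]q|_{L^\infty_tL^2_x}\lesssim\delta|\dt a|_\infty|q|_{L^\infty_tL^2_x}.
\end{equation}

\textbf{Step 2: the cutoff.} Let $\chi(t)$ be smooth, zero outside $[0,t_*]$, equal to $1$ on $[1,t_*-1]$, and given by a fixed monotone profile on each end interval. Then $\chi\chi'=\chi_0^2-\chi_1^2$, where $\chi_0$ and $\chi_1$ are supported in $[0,1]$ and $[t_*-1,t_*]$, and $\int\chi_j^2=\frac12$. They are Lipschitz, being square roots of smooth nonnegative functions with compact support.

Let $u=(z,Dz,n,Dn)$, extended by zero outside $[0,t_*]$, and let $(\tilde z,\tilde n)=\chi(z,n)$. Set $a_0=1-\theta$, $a_1=-\eps\theta V$ and $a_2=-\eps V/h_b$. Extended as constants in time outside $[0,t_*]$, these are $O(\eta)$ in $W^{1,\infty}(\R^2)$. By \eqref{lin}, $(\tilde z,\tilde n)$ solves \eqref{ode} on $\R^2$ with $\ff=\ff^{\rm cut}+\ff^{\rm tr}+\ff^{\rm res}$, where
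\begin{gather*}
\ff^{\rm cut}=\chi'\,(z,\ c_0n,\ -c_1Dn),\qquad
\ff^{\rm tr}=(a_0\dt\tilde z+a_1\dx\tilde z,\ a_2\dx\tilde n,\ 0),\\
f_1^{\rm res}=\chi f-a_0\chi'z,\qquad
f_2^{\rm res}=\chi(1-D^2)^{-1}(g/h_b-a_2\sigma n),\qquad f_3^{\rm res}=-Df_2^{\rm res}.
\end{gather*}
Let $\tilde p$ be the corresponding function $p$, and put $K_*=\sqrt{t_*}\,K$. The first equation of \eqref{lin} bounds $\tau\tilde z$, and Lemma \ref{weight} bounds $\tilde p$. We obtain
\begin{equation}\label{sizes}
\|\chi u\|+\|\tau\tilde z\|\lesssim K_*,\qquad
\delta\|\ff^{\rm tr}\|+\|\ff^{\rm res}\|+\|Df_1^{\rm res}\|\lesssim\eta K_*,\qquad\|\tilde p\|\lesssim K_* .
\end{equation}
Integrating \eqref{identity} in $\omega$ gives, by Plancherel's theorem,
\begin{equation}\label{total}
\langle f_1,W\tilde z\rangle+\langle Df_1,WD\tilde z\rangle+\langle f_2,W\tilde n\rangle-\langle f_3,WD\tilde n\rangle
=\delta\big\langle R\ff,(\tilde z,D\tilde z,\tilde n)\big\rangle .
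\end{equation}

\textbf{Step 3: the terms of \eqref{total}.} By \eqref{sizes}, $\ff^{\rm res}$ contributes $O(\eta K_*^2)$ to both sides, and $\ff^{\rm tr}$ contributes $O(\eta K_*^2)$ to the right-hand side. Three contributions remain.

\medskip
\textit{-- Transport terms on the left.} In $Df_1^{\rm tr}$, the terms $(\dx a_0)\tau\tilde z+(\dx a_1)D\tilde z$ contribute $O(\eta K_*^2)$. All other terms have the form $\langle a\,\partial q,Wq\rangle$, with $a\in\{a_0,a_1,a_2\}$, $\partial\in\{\dt,\dx\}$ and $q\in\{\tilde z,D\tilde z,\tilde n\}$. Integration by parts gives
\[
2\langle a\,\partial q,Wq\rangle=\langle\partial q,[a,W]q\rangle-\langle q,[\partial,aW]q\rangle .
\]
The last term is $O(\eta K_*^2)$, since $w$ and $\dx w$ are bounded. For the first, write $\delta\partial q=q_1+\tau q_2$ with $\|q_1\|+\|q_2\|\lesssim K_*$. This is immediate except for $D^2\tilde z$, where it follows from the definition of $\tilde p$:
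\[
D^2\tilde z=(\tilde z-\delta\sigma D\tilde z-\tilde p-\delta f_3)-\tau(c_1D\tilde n).
\]
Moving $\tau$ onto the commutator and using \eqref{comm}, we again get $O(\eta K_*^2)$.

\medskip
\textit{-- Cutoff terms on the right.} The source $\ff^{\rm cut}$ is the sum of two pieces, each supported within distance $1$ of a time $t_0\in\{0,t_*\}$. The commutator $[t,R]$ is bounded, because $\partial_\omega R$ is bounded on the real axis. So each piece $\ff'$ satisfies $\|\jap{t-t_0}R\ff'\|\lesssim K$. Since $\|\jap{t-t_0}^{-1}u\|\lesssim K$, the contribution is $O(\delta K^2)$.

\medskip
\textit{-- Cutoff terms on the left.} With $\Gamma=\operatorname{diag}(1,1,c_0,c_1)$, these terms equal $\langle\chi'\Gamma u,W\chi u\rangle$. The functions $\chi',\chi_0,\chi_1$ are bounded in $L^1(dt)$, so the second bound in \eqref{comm} gives
\[
\langle\chi'\Gamma u,W\chi u\rangle=\langle\Gamma\chi_0u,W\chi_0u\rangle-\langle\Gamma\chi_1u,W\chi_1u\rangle+O(\delta K^2).
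\]
Since $w\asymp1$, we have $\langle\Gamma\chi_ju,W\chi_ju\rangle\asymp\|\chi_ju\|^2$.

\medskip
Altogether, \eqref{total} yields
\[
\|\chi_1u\|^2\lesssim\|\chi_0u\|^2+(\delta+\eta t_*)K^2 .
\]
As $|u(t)|_2\asymp|Z(t)|_{X^0}$, the proposition follows from \eqref{short}.\qed

\appendix

\section{Classical results}

\textit{Products} (see \cite[Appendix B]{Lan}). If $s_1,s_2\ge s\ge0$ and $s_1+s_2-s>d/2$, then $|fg|_{H^s}\lesssim|f|_{H^{s_1}}|g|_{H^{s_2}}$. Applying this also to $\delta\nabla(fg)$ gives, under the same conditions,
\begin{equation}\label{prod}
|fg|_{X^s}\lesssim|f|_{X^{s_1}}|g|_{X^{s_2}} .
\end{equation}
By Moser's composition estimate, smooth functions of $h_b$, such as $1/h_b$, are bounded in $\R+H^{N+1}$.

\medskip
\textit{Friedrichs' lemma.} If $a\in W^{1,\infty}$ and $(j_m)$ is a sequence of standard mollifiers, then $[j_m,a]:L^2\to H^1$ and $[j_m,a]\partial_i:L^2\to L^2$ have norm at most $C|a|_{W^{1,\infty}}$ and tend strongly to zero.

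\medskip
Finally, we use the local theory of symmetric hyperbolic systems, in the form that allows a nonlocal right-hand side \cite{Kato}. It is applied only for fixed parameters.

\begin{proposition}\label{kato}
Let $s>d/2+1$ be an integer and $b\in H^s$. Consider
\[
S_0(b,u)\dt u+\sum_{j=1}^dS_j(b,u)\partial_ju=\mathcal F[u],
\]
where the $S_j$ are symmetric matrices, smooth on an open set $\mathcal O\ni0$, and $S_0>0$. Call a set of functions $u$ admissible if it is bounded in $H^s$ and $(b,u)$ takes values in a fixed compact subset of $\mathcal O$. Assume that $\mathcal F$ maps each admissible set into $H^s$, and is Lipschitz on it for both the $H^s$ and the $L^2$ norms. Then each admissible initial datum gives a unique maximal solution in $C_tH^s\cap C^1_tH^{s-1}$. It depends continuously on the datum, and it can be continued as long as it remains in an admissible set.
\end{proposition}

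\section{The operators $A$ and $B$}\label{app:op}

\begin{proof}[Proof of Lemma \ref{ell}]
Integration by parts gives
\begin{align*}
(Av,v)&=\int h_b|v|^2+\frac\mu{h_b}\big(\nabla\cdot(h_bv)\big)^2,\\
(Bv,v)&=(Av,v)+\mu\int\frac{h_b}3\Big(h_b\nabla\cdot v+\frac32\nabla h_b\cdot v\Big)^2+\frac{h_b}4(\nabla h_b\cdot v)^2+(\nabla^\perp\cdot v)^2 .
\end{align*}
Thus $(Av,v)\asymp|v|_2^2+\mu|\nabla\cdot v|_2^2$. Since $|\nabla v|_2^2=|\nabla\cdot v|_2^2+|\nabla^\perp\cdot v|_2^2$, we also have $(Bv,v)\asymp|v|_{X^0}^2$. The Lax--Milgram theorem settles the case $k=0$.

These formulas show that $A$ and $B$ are sums of terms $(\delta\nabla)^ic\,(\delta\nabla)^j$, with $i,j\le1$ and $c$ bounded in $\R+H^N$. The product rule gives
\[
|cf|_{H^k}\lesssim|f|_{H^k},\qquad|[\partial^\alpha,c]f|_2\lesssim|f|_{H^{|\alpha|-1}}
\]
for $k\le N$ and $1\le|\alpha|\le N$. This proves the bounds on $A$, $B$ and the commutators. The bounds on the inverses follow by induction on $k$ from $B\partial^\alpha v=\partial^\alpha Bv-[\partial^\alpha,B]v$, and from the same identity for $A$ when $d=1$. At each step the additional derivative is justified by difference quotients.
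\end{proof}

\end{document}
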